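\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}

\title{Dimers, crystals and quantum Kostka numbers,\\ one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korff announced that the quantum Kostka numbers of the Grassmannian count both honeycomb dimer configurations on a cylinder and certain vertices of Kirillov-Reshetikhin crystals. We give a short proof from the definitions. A row of dimers moves some elements of a subset of $\mathbb Z_n$ one step forward. One word in the Kashiwara operators matches this move with the combinatorial $R$-matrix, and one determinant matches it with multiplication by a Chern class. We use no tableaux, and assume neither a Pieri rule nor an algorithm for the $R$-matrix. Of the two conditions on the crystal vertices that were announced as equivalent, we show that one is strictly stronger.
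\end{abstract}

\section{Rows of dimers on the cylinder}

This note proves the identity
\[
K_{\nu/d/\mu,\lambda}=|\Gamma_\lambda(\mu,\nu)|=|B_\lambda(\mu,\nu)|
\]
between a quantum Kostka number, a number of dimer configurations and a number of crystal vertices. Together with a sum rule, it is the main result of Korff's extended abstract \cite[Theorem 3]{K17}, where it is stated without proof; see Theorem \ref{thm:main} below. We take as given the facts that are needed to define the three numbers: the existence and uniqueness of the combinatorial $R$-matrix, and the presentation of the quantum cohomology ring with its Schubert basis.

Let $n\geq3$ and $0<k<n$, and put $p=n-k$. (For $k=0$ and $k=n$ only the empty partition occurs and all the counts are $1$.) We identify $\mathbb Z_n$ with $\{1,\dots,n\}$ and write $\Omega S=\{a+1:a\in S\}$ for $S\subseteq\mathbb Z_n$. Let $\Pi_{k,n}$ be the set of partitions inside the $k\times p$ rectangle. The binary string $b^\mu=b^\mu_n\cdots b^\mu_1$ of $\mu\in\Pi_{k,n}$ has its 1-letters in the positions $\ell_i=\mu_{k+1-i}+i$, $1\le i\le k$. We shall mostly work with the string $b^{\mu'}$ of the conjugate partition, which we identify with the set $P(\mu)$ of positions of its 1-letters. Conjugation reverses a string and exchanges its letters, so
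\begin{equation}\label{eq:P}
P(\mu)=\{\mu'_{p+1-i}+i:1\le i\le p\}=\{a:b^\mu_{n+1-a}=0\}.
\end{equation}
The map $\mu\mapsto P(\mu)$ is a bijection from $\Pi_{k,n}$ to the $p$-element subsets of $\mathbb Z_n$.

The honeycomb lattice of circumference $n$ and height $k$ has the following description in coordinates. Row $j$, for $1\le j\le k$, is a cycle on the vertices $u_{j,a},w_{j,a}$ with $a\in\mathbb Z_n$. It consists of the slanted edges $u_{j,a}w_{j,a}$ and the \emph{horizontal} edges $u_{j,a}w_{j,a+1}$. The latter edge lies in \emph{column} $a$, and the edges in column $n$ cross the \emph{boundary}, the line along which the cylinder is glued. The remaining edges $w_{j,a}u_{j+1,a}$, $0\le j\le k$, are the \emph{links} of level $j$. Those of levels $0$ and $k$ have only one endpoint in the lattice.

A \emph{dimer configuration} is a set of edges, the dimers, covering each vertex exactly once. Let $\Gamma(\mu,\nu)$ be the set of configurations whose bottom and top links spell $b^\mu$ and $b^\nu$, a 1-letter standing for a dimer. In other words, the unoccupied links of levels $0$ and $k$ are those with $a\in P(\mu)$ and $a\in P(\nu)$, respectively. For a composition $\alpha=(\alpha_1,\dots,\alpha_k)$, let $\Gamma_\alpha(\mu,\nu)$ be the subset with $\alpha_j$ horizontal dimers in row $j$, and put
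\begin{equation}\label{eq:d}
d=\frac{|\alpha|+|\mu|-|\nu|}{n}.
\end{equation}

The whole proof is organised around one relation between subsets of $\mathbb Z_n$. Write
\begin{equation}\label{eq:step}
P\step{T}Q\qquad\text{if}\qquad P=M\sqcup T\quad\text{and}\quad Q=M\sqcup\Omega T\quad\text{for some set }M.
\end{equation}
Thus the elements of $T$ advance by one step, the other elements of $P$ stay where they are, and no two collide.

\begin{Prop}\label{prop:dimer}
Recording the set $T_j$ of columns of the horizontal dimers in row $j$ identifies $\Gamma_\alpha(\mu,\nu)$ with the set of chains
\begin{equation}\label{eq:chain}
P(\mu)=P_0\step{T_1}P_1\step{T_2}\cdots\step{T_k}P_k=P(\nu),\qquad |T_j|=\alpha_j .
\end{equation}
In every such chain exactly $d$ of the sets $T_j$ contain $n$.
\end{Prop}

\begin{proof}
Describe a set of edges by the sets $T_j$ and $M_j$ of its horizontal and slanted edges in row $j$, and the sets $P_j$ of links of level $j$ that it omits. Each $u_{j,a}$ in row $j$ is covered once if and only if $P_{j-1}=M_j\sqcup T_j$. Each $w_{j,a}$ is covered once if and only if $P_j=M_j\sqcup\Omega T_j$. This gives \eqref{eq:chain}, and shows that $P_0$ and the $T_j$ determine all the other sets.

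Step $j$ increases the sum of the elements by $\alpha_j-n$ if $n\in T_j$, and by $\alpha_j$ otherwise. By \eqref{eq:P} the total increase is $|\nu|-|\mu|$, which gives the last claim.
\end{proof}

In particular $\Gamma_\alpha(\mu,\nu)$ is empty unless $d$ is a non-negative integer and all $\alpha_j\le p$. From now on $\alpha\in\{0,\dots,p\}^k$. For example, with the data $n=9$, $\mu=(4,4,3,2,2)$, $\nu=(3,3,3,1,0)$, $\alpha=(2,4,2,3,2)$ and $d=2$ of \cite[Figure 2]{K17}, one chain is
\[
3589\step{89}1359\step{1359}1246\step{26}1347\step{347}1458\step{45}1568 .
\]

Proposition \ref{prop:dimer} is the familiar encoding of honeycomb dimers by non-colliding walkers; see \cite{Ke} for background and \cite{K14} for walker models of quantum cohomology. We follow the $n-k$ unoccupied links because each of them moves by at most one step per row.

\section{Column Kirillov-Reshetikhin crystals}

For $0\le r<n$ the vertices of the Kirillov-Reshetikhin crystal $B_r=B^{r,1}$ are the $r$-element subsets of $\mathbb Z_n$. For $i\in\mathbb Z_n$ the Kashiwara operator $e_i$ replaces $i+1$ by $i$ in a set that contains $i+1$ but not $i$. It sends every other set to a null symbol $\mathbf 0$. In any crystal, $f_i$ is the partial inverse of $e_i$, and $\varepsilon_i(b)$ and $\varphi_i(b)$ are the numbers of times that $e_i$ and $f_i$ can be applied to $b$ without reaching $\mathbf 0$. Tensor products are formed as in \cite{K17}, by the associative rule
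\[
e_i(b_1\otimes b_2)=
\begin{cases}
e_ib_1\otimes b_2&\text{if }\varepsilon_i(b_1)>\varphi_i(b_2),\\
b_1\otimes e_ib_2&\text{otherwise.}
\end{cases}
\]
A set containing $i$ has $\varepsilon_i=0$. Hence
\begin{equation}\label{eq:second}
e_i(S\otimes U)=S\otimes e_iU\qquad\text{whenever }i\in S.
\end{equation}

Put $B_\alpha=B_{\alpha_1}\otimes\cdots\otimes B_{\alpha_k}$. For $b=T_1\otimes\cdots\otimes T_k$ the rule has the usual bracket form \cite[Chapter 2]{BS}. Write a closing bracket for each factor with $\varphi_i=1$ and an opening bracket for each factor with $\varepsilon_i=1$. Then $\varphi_i(b)$ and $\varepsilon_i(b)$ count the unmatched closing and opening brackets, respectively.

\subsection{The combinatorial $R$-matrix on a row of dimers}

The \emph{combinatorial $R$-matrix} $R_\alpha:B_p\otimes B_\alpha\to B_\alpha\otimes B_p$ is the unique bijection commuting with all $e_i$ and $f_i$; see \cite{NY}. We write $R$ for the corresponding map $B_p\otimes B_r\to B_r\otimes B_p$. By uniqueness, $R_\alpha$ is the composite of the $k$ maps $R$ that carry $B_p$ past one factor at a time. Moreover, $R$ preserves \emph{weight}, that is, the number $m_i$ of factors containing $i$, for each $i$. Indeed, it preserves $\sum_im_i$ and each difference $m_i-m_{i+1}=\varphi_i-\varepsilon_i$.

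Let $\Omega$ act on $B_\alpha$ factor by factor. Put
\[
n_i(\mu)=b^\mu_n+\cdots+b^\mu_{n+1-i},\qquad \theta_i=d+n_i(\nu)-n_i(\mu)\qquad(1\le i\le n),
\]
and let $\Theta_i$ be $1$ if $\theta_i>0$ and $0$ otherwise. Following \cite[Proposition 2 and Theorem 2]{K17}, let $B_\alpha(\mu,\nu)$ be the set of $b\in B_\alpha$ that satisfy the two conditions\footnote{The formula printed for the rotation $\Omega$ in \cite{K17} has $k$ in place of $n$, and lowers positions if these are counted from the right. The direction used here is forced. For $n=3$, $k=2$, $\mu=\varnothing$ and $\alpha=\nu=(1,0)$ there is one dimer configuration, and comparing weights in (R) gives $T_1=\{1\}$ and $\Omega T_1=\{2\}$.}
\begin{gather}
\varphi_i(b)=b^\mu_{n-i}\Theta_i\quad\text{and}\quad\varepsilon_i(b)=b^\nu_{n-i}\Theta_{i+1}\qquad(i\in\mathbb Z_n),\tag{S}\\
R_\alpha\bigl(P(\mu)\otimes\Omega b\bigr)=b\otimes P(\nu).\tag{R}
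\end{gather}
For a single factor, condition (R) is exactly the relation \eqref{eq:step}.

\begin{Prop}\label{prop:R}
Let $P,Q\in B_p$ and $T\in B_r$ with $r\le p$. Then $R(P\otimes\Omega T)=T\otimes Q$ if and only if $P\step{T}Q$.
\end{Prop}

\begin{proof}
Since $T\neq\mathbb Z_n$, we can list $T$ as $i_1,\dots,i_r$ so that $i$ precedes $i+1$ whenever both lie in $T$. Put $e_T=e_{i_r}\cdots e_{i_1}$. If $M$ is disjoint from $T$ and $\Omega T$, then
\begin{equation}\label{eq:eT}
e_T(M\sqcup\Omega T)=M\sqcup T .
\end{equation}
Indeed, when the turn of $e_i$ comes, $i+1$ is still present, while $i$ was either absent from the start or has been removed by $e_{i-1}$. In particular $e_T(\Omega T)=T$.

Suppose that $P\step{T}Q$. As $T\subseteq P$, equations \eqref{eq:second} and \eqref{eq:eT} give
\[
e_T(P\otimes\Omega T)=P\otimes T,\qquad e_T(T\otimes Q)=T\otimes P .
\]
Each element of $T$ occurs twice in $P\otimes T$, so preservation of weight forces $R(P\otimes T)=T\otimes P$. Applying $f_{i_1}\cdots f_{i_r}$, which undoes $e_T$, we get $R(P\otimes\Omega T)=T\otimes Q$.

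Conversely, start from this last identity and apply $e_{i_1},\dots,e_{i_r}$ in turn. Assume inductively that just before $e_i$ is applied it reads $R(P\otimes U)=T\otimes W$, where $U$ is the image of $\Omega T$ under the preceding operators. Since $e_iU\ne\mathbf 0$, we have $i\notin U$. But $i\in T$, so preservation of weight gives $i\in P$. By \eqref{eq:second}, $e_i$ acts on the second factor on both sides, and the induction continues. Hence $T\subseteq P$. Comparing weights in the original identity now gives $Q=(P\setminus T)\sqcup\Omega T$.
\end{proof}

\begin{Thm}[Dimers and crystal vertices]\label{thm:crystal}
Sending the chain \eqref{eq:chain} to $b=T_1\otimes\cdots\otimes T_k$ is a bijection from $\Gamma_\alpha(\mu,\nu)$ to $B_\alpha(\mu,\nu)$. Moreover, \textup{(R)} implies \textup{(S)}.
\end{Thm}

\begin{proof}
Condition (R) says that there are sets $P(\mu)=P_0,P_1,\dots,P_k=P(\nu)$ with $R(P_{j-1}\otimes\Omega T_j)=T_j\otimes P_j$ for all $j$. By Proposition \ref{prop:R}, this means that they form a chain \eqref{eq:chain}. It remains to show that every chain satisfies (S).

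By \eqref{eq:P}, the interval $\{1,\dots,i\}$ contains $i-n_i(\mu)$ elements of $P_0$ and $i-n_i(\nu)$ elements of $P_k$. Along the chain it is entered $d$ times through column $n$, so it is left $\theta_i$ times through column $i$. Thus $\Theta_i=1$ if and only if $i$ lies in some $T_j$.

Now watch the position $i+1$. It becomes occupied at step $j$ exactly when $\varphi_i(T_j)=1$, and it becomes vacant exactly when $\varepsilon_i(T_j)=1$. The brackets therefore alternate, and only an initial closing bracket or a final opening bracket can be unmatched. The former is present if and only if $i+1\notin P_0$ and $i+1$ lies in some $\Omega T_j$, that is, $b^\mu_{n-i}\Theta_i=1$. The latter is present if and only if $i+1\notin P_k$ and $i+1$ lies in some $T_j$, that is, $b^\nu_{n-i}\Theta_{i+1}=1$.
\end{proof}

In \cite[Proposition 2]{K17} the conditions (S) and (R) are said to be equivalent, but (S) does not imply (R). Take $n=4$, $k=2$, $\mu=\varnothing$ and $\alpha=\nu=(2,2)$, so that $d=0$ and $\theta=(1,2,1,0)$. The vertices
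\[
\{1,2\}\otimes\{2,3\}\qquad\text{and}\qquad\{2,3\}\otimes\{1,2\}
\]
both have $(\varphi_1,\dots,\varphi_4)=(0,1,1,0)$ and $(\varepsilon_1,\dots,\varepsilon_4)=(1,0,0,1)$, so both satisfy (S). Yet the only chain is $12\step{12}23\step{23}34$. So (S) may be dropped from the definition of $B_\alpha(\mu,\nu)$, whereas dropping (R) would make the identity $|\Gamma_\alpha(\mu,\nu)|=|B_\alpha(\mu,\nu)|$ false.

Proposition \ref{prop:R} could also be deduced from the pairing rule of Nakayashiki and Yamada \cite{NY}, which computes $R$ on every vertex. The word $e_T$ makes that rule unnecessary, because it leads to a vertex on which $R$ is determined by weight. Such cyclically ordered words are known from Postnikov's nil-Temperley-Lieb model of quantum cohomology \cite{Po}; see also \cite{KS}.

\section{Quantum cohomology and sum rules}

By Siebert and Tian \cite{ST}, the small quantum cohomology ring of the Grassmannian $\mathrm{Gr}_k(\mathbb C^n)$ is
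\[
A=\mathbb Z[q][c_1,\dots,c_k]/\langle h_{p+1},\dots,h_{n-1},\,h_n+(-1)^kq\rangle .
\]
Here $c_0=1$ and $h_r=\det(c_{1-i+j})_{1\le i,j\le r}$. Equivalently, $h_0=1$, $h_r=0$ for $r<0$, and
\begin{equation}\label{eq:ch}
\sum_{i=0}^k(-1)^ic_ih_{r-i}=0\qquad(r>0).
\end{equation}
The Schubert classes $\sigma_\mu=\det(h_{\mu_i-i+j})_{1\le i,j\le k}$, $\mu\in\Pi_{k,n}$, form a $\mathbb Z[q]$-basis of $A$ \cite{Be}. The \emph{quantum Kostka number} $K_{\nu/d/\mu,\alpha}$ of \cite{BCF} is the coefficient of $q^d\sigma_\nu$ in $\sigma_\mu h_{\alpha_1}\cdots h_{\alpha_k}$, with $d$ as in \eqref{eq:d}. It is zero if $d$ is not a non-negative integer.

We first show that multiplication by $h_r$ adds one row of dimers. This is Bertram's quantum Pieri rule \cite{Be}, which we derive directly in the form \eqref{eq:step}.

\begin{Prop}\label{prop:pieri}
For $\mu\in\Pi_{k,n}$ and $0\le r\le p$,
\[
h_r\sigma_\mu=\sum q^{|T\cap\{n\}|}\,\sigma_\nu ,
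\]
where the sum is over all pairs $(T,\nu)$ with $|T|=r$ and $P(\mu)\step{T}P(\nu)$.
\end{Prop}

\begin{proof}
Let $g(x)=\sum_{s=0}^p(-1)^sh_sx^{p-s}$. The $A$-module $V=A[x]/(g)$ is free with basis $x^{p-1},\dots,x,1$. Let $D$ denote the determinant of $p$ elements of $V$ in this basis. By \eqref{eq:ch} and the relations of $A$,
\[
(x^k+c_1x^{k-1}+\cdots+c_k)\,g(x)=x^n-(-1)^nh_n=x^n+(-1)^pq .
\]
Hence $x^n=(-1)^{p-1}q$ in $V$.

Write $P(\mu)=\{a_1>\cdots>a_p\}$. We claim that
\begin{equation}\label{eq:minor}
\sigma_\mu=D(x^{a_1-1},\dots,x^{a_p-1}).
\end{equation}
Consider the $n\times n$ matrix whose rows are the coefficients of
\[
x^{k-1}g,\ \dots,\ xg,\ g,\ x^{a_1-1},\ \dots,\ x^{a_p-1}
\]
in the basis $x^{n-1},\dots,x,1$. Since $g$ is monic, reducing the last $p$ rows modulo $g$ by row operations shows that its determinant is the right side of \eqref{eq:minor}. On the other hand, row $j\le k$ has the entry $(-1)^{\ell-j}h_{\ell-j}$ in column $\ell$. By \eqref{eq:P}, the last $p$ rows are the unit vectors of the columns other than $\ell_1,\dots,\ell_k$, in increasing order. Laplace expansion along these rows therefore gives
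\[
(-1)^{|\mu|}\det\bigl((-1)^{\ell_i-j}h_{\ell_i-j}\bigr)_{1\le i,j\le k}=\det(h_{\ell_i-j})_{1\le i,j\le k}=\sigma_\mu ,
\]
where the last step reverses the order of rows and columns. This proves \eqref{eq:minor}.

Multiplication by $x$ on $V$ has characteristic polynomial $g$. So, for an indeterminate $t$, multiplication by $1+tx$ has determinant $\sum_{r=0}^ph_rt^r$, and \eqref{eq:minor} gives
\begin{equation}\label{eq:key}
\Bigl(\sum_{r=0}^ph_rt^r\Bigr)\sigma_\mu=D\bigl(x^{a_1-1}+tx^{a_1},\ \dots,\ x^{a_p-1}+tx^{a_p}\bigr).
\end{equation}
Expand the right side. There is one term for each splitting $P(\mu)=M\sqcup T$, where $T$ records the arguments in which $tx^a$ is chosen. If $M$ meets $\Omega T$, one argument is a scalar multiple of another and the term vanishes. Otherwise $M\sqcup\Omega T=P(\nu)$ for a unique $\nu$, and the exponents still decrease strictly. If $n\notin T$, the term is $t^{|T|}\sigma_\nu$ by \eqref{eq:minor}. If $n\in T$, its first argument is $tx^n=(-1)^{p-1}qt$. Moving this argument to the last place removes the sign, and the term is $qt^{|T|}\sigma_\nu$. Now compare coefficients of $t^r$.
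\end{proof}

\begin{Thm}[Korff's sum rule for quantum Kostka numbers]\label{thm:main}
Let $\mu,\nu\in\Pi_{k,n}$.
\begin{enumerate}
\item[(i)] For every $\alpha\in\{0,\dots,n-k\}^k$, and in particular for every partition in $\Pi_{k,n}$,
\[
K_{\nu/d/\mu,\alpha}=|\Gamma_\alpha(\mu,\nu)|=|B_\alpha(\mu,\nu)| .
\]
These numbers do not change when the entries of $\alpha$ are permuted.
\item[(ii)] Let $\ell(\lambda)$ be the number of non-zero parts of $\lambda$, and $m_i(\lambda)$ the number of parts equal to $i$. Then, with $d$ determined by $\lambda$ through \eqref{eq:d},
\[
|\Gamma(\mu,\nu)|=\sum_\alpha|\Gamma_\alpha(\mu,\nu)|
=\sum_{\lambda\in\Pi_{k,n}}K_{\nu/d/\mu,\lambda}\,
\frac{\ell(\lambda)!}{\prod_{i\ge1}m_i(\lambda)!}\binom{k}{\ell(\lambda)} .
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Applying Proposition \ref{prop:pieri} $k$ times writes $\sigma_\mu h_{\alpha_1}\cdots h_{\alpha_k}$ as a sum over all chains \eqref{eq:chain} that start at $P(\mu)$. By Proposition \ref{prop:dimer}, exactly $|\Gamma_\alpha(\mu,\nu)|$ of them end at $P(\nu)$, and each of these contributes $q^d\sigma_\nu$. This is the first equality in (i), and Theorem \ref{thm:crystal} is the second. The order of the $\alpha_j$ is immaterial because $A$ is commutative.

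For (ii), group the compositions $\alpha$ by their decreasing rearrangement $\lambda\in\Pi_{k,n}$. There are $\binom{k}{\ell(\lambda)}$ choices for the places of the non-zero entries, and $\ell(\lambda)!/\prod_{i\ge1}m_i(\lambda)!$ ways to fill them.
\end{proof}

\subsection{Toric Schur functions and Gromov-Witten invariants}

The Gromov-Witten invariant $C^{\nu,d}_{\lambda\mu}$ is the coefficient of $q^d\sigma_\nu$ in $\sigma_\lambda\sigma_\mu$. Postnikov \cite{Po} showed that these numbers are the Schur coefficients of his toric Schur function $s_{\nu/d/\mu}(y_1,\dots,y_k)$. The dimer form of this expansion, and the second sum rule of \cite{K17}, follow from Theorem \ref{thm:main} by the usual Cauchy identity argument.

\begin{Thm}[Gromov-Witten invariants and dimers]
For $\mu,\nu\in\Pi_{k,n}$ and an integer $d\ge0$,
\[
\sum_{\lambda\in\Pi_{k,n}}C^{\nu,d}_{\lambda\mu}\,s_\lambda(y_1,\dots,y_k)=\sum_{|\alpha|=|\nu|-|\mu|+nd}|\Gamma_\alpha(\mu,\nu)|\,y^\alpha .
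\]
Consequently,
\[
|\Gamma(\mu,\nu)|=\sum_{d\ge0}\ \sum_{\lambda\in\Pi_{k,n}}C^{\nu,d}_{\lambda\mu}\prod_{(i,j)\in\lambda}\frac{k+j-i}{\lambda_i+\lambda'_j-i-j+1}.
\]
\end{Thm}

\begin{proof}
Specialise the complete symmetric function of degree $r$ to $h_r\in A$ for $r\le p$, and to $0$ for $r>p$. By the Jacobi-Trudi formula, a Schur function $s_\lambda$ with at most $k$ rows becomes $\sigma_\lambda$ if $\lambda_1\le p$, and $0$ otherwise. The Cauchy identity \cite[I.4]{Ma} thus becomes
\[
\prod_{j=1}^k\ \sum_{r=0}^ph_ry_j^r=\sum_{\lambda\in\Pi_{k,n}}\sigma_\lambda\,s_\lambda(y_1,\dots,y_k).
\]
Multiply by $\sigma_\mu$ and take the coefficient of $q^d\sigma_\nu$ to get the first formula. For the second, sum over $d$, set all $y_j=1$, and evaluate $s_\lambda(1,\dots,1)$ by the hook-content formula \cite[I.3, Example 4]{Ma}.
\end{proof}

The numerator in \cite[Theorem 4]{K17} is printed with $n$ in place of $k$. The formula above agrees with the earlier version in \cite{K14}, where $n$ denotes the dimension of the subspaces.

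We close by comparing the proof of Theorem \ref{thm:main} with earlier work. The route to $K=|\Gamma|$ indicated in \cite{K17} turns dimers into lattice paths. These are matched with toric tableaux in \cite[Section 5]{K14}, and the tableaux are counted by quantum Kostka numbers through the quantum Pieri rule \cite{BCF,Po}. That rule has geometric proofs \cite{Be,Bu}, and its dual form has algebraic proofs that start from the classical Pieri rule \cite{BCF,BW}. We know of no published proof of the equality with $|B|$.

The treatment of Schubert classes as exterior products, which underlies \eqref{eq:minor}, is that of Gatto \cite{Ga} and of Laksov and Thorup \cite{LT}. These are the closest precedents for our proof of Proposition \ref{prop:pieri}, and the factorisation of $x^n\pm q$ is a standard form of the presentation of $A$ \cite{Po}. Gatto applies a geometric series to each of $k$ vectors and removes the unwanted terms by an induction and two sign-reversing involutions. In \eqref{eq:key} a binomial is applied to each of the $n-k$ complementary vectors. No two terms cancel, and the non-zero terms are the rows of dimers themselves, so no bijection with paths or tableaux is needed afterwards.

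\end{document}
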